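# Sparse and vanishing control of extremes for all time in the non-autonomous Lorenz-84 model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small perturbations have been found numerically to suppress large eddies in the seasonally forced, noisy Lorenz-84 model, over 2000 time steps and with interventions at 2.5% of them. We prove that the same threshold, $|y|+|z|\le2.4$, can be held forever, for the same model parameters and initial state. The key step is a computer-free construction of a branch of periodic orbits that stays below the threshold throughout the seasonal range $5\le F\le9$. A controller that follows this branch is safe at every noise level. For the annual cycle and weak noise, it acts at fewer than 2.4% of steps, with kicks no larger than 0.087 plus the current noise increment. As the noise and the seasonal frequency tend to zero, so do the frequency and size of the kicks. Without noise, a bounded number of exponentially small kicks per year suffices. For arbitrary forcing in the same range we lower the threshold to 0.1, at the price of a strong jet, and show that the least mean control energy is then of the order of the noise variance.

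## I. Introduction

Chaos control began with the stabilization of unstable periodic orbits [1] and was soon extended to orbits that move with a drifting parameter [2]. Work motivated by weather aims instead to exclude a hazardous region. Control simulation experiments [3], model predictive control [4], constrained optimal control [5] and reinforcement learning [6] all achieve this in idealized autonomous models, with success measured in finite simulations.

Seasonal forcing makes the task harder, because the dynamics change while they are being controlled. Liu, Huang and Lall [7], extending their autonomous study [8], treated the seasonally forced Lorenz-84 (L84) model [9,10] with noise. They triggered perturbations by a local Lyapunov exponent or a hidden Markov model, with the aim of keeping $|y|+|z|$ below 2.4. Their runs last 2000 steps, and their hidden Markov controller acts at 2.5% of them. To our knowledge, this is the best result for the problem. It supports the "Weather Jiu-Jitsu" hypothesis that slight nudges can avert extremes [11], but gives no guarantee and no law for the cost.

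Can the threshold be held indefinitely, and how cheaply? We answer by proving that the uncontrolled model has a cycle below the threshold in every season (Theorem 1). Following these cycles gives an all-time guarantee with explicit costs (Theorem 2), and the costs vanish in the limit of weak noise and slow seasons (Theorem 3). A second reference solution handles arbitrary forcing and a threshold 24 times lower, with a lower bound of matching order on the energy (Theorem 4).

A small cycle with period about 7.3 days is known numerically at $F=6$ [10,12], and the bifurcations of L84 have been studied in detail [13]. Computer-assisted proofs exist for homoclinic orbits [14] and for Hopf branches of an extended model [15]. We know of no earlier proof of the branch or the amplitude bound needed here. We borrow orbit tracking from [2], threshold-triggered resets from [16], and the iteration that yields exponentially small remainders from [17]. No simulations are used.

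## II. Methods

### A. Lorenz-84 with seasonal forcing

We use the parameters $a=1/4$, $b=4$, $G=1$ of [7]. With $w=y+iz$ and $\beta=1+4i$, the model $\dot X=f(X,F(t))$ for $X=(x,w)$ is

$$\dot x=\tfrac14\big(F(t)-x\big)-|w|^2,\qquad \dot w=(\beta x-1)w+1. \tag{1}$$

Here $x$ is the jet strength and $|w|^2$ measures eddy heat transport. The seasonal forcing is $F=7+2\cos\omega t$. A year lasts 73 time units [10,12], so the annual cycle has $|\dot F|\le0.173$.

Let $\Phi_j$ be the flow of (1) over the $j$th step of length $\Delta t=0.01$. Noise and control enter through

$$X_j^-=\Phi_j(X_{j-1})+\varepsilon_j,\qquad X_j=X_j^-+u_j. \tag{2}$$

Given the past, $\varepsilon_j$ has mean zero and mean square at most $s^2$. This covers the multiplicative Gaussian noise of [7], because our controlled states are bounded. The kick $u_j$ is chosen after $X_j^-$ is observed. The duty cycle and the mean control energy are

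$$p=\limsup_{N\to\infty}\frac1N\sum_{j\le N}\mathbb P(u_j\ne0),\qquad J=\limsup_{N\to\infty}\frac1N\sum_{j\le N}\mathbb E|u_j|^2 .$$

### B. Local stretching rate

Let $Y=(x_Y,w_Y)$ be a reference path with *defect* $|\dot Y-f(Y,F(t))|\le\gamma(t)$.

**Lemma 1.** For any solution $X$ of (1), the error $\mathbf e=X-Y$ satisfies

$$\frac{d|\mathbf e|}{dt}\le\Lambda(Y)|\mathbf e|+\gamma,\qquad \Lambda(Y)=\tfrac12\Big[x_Y-\tfrac54+\sqrt{(x_Y-\tfrac34)^2+17|w_Y|^2}\Big].$$

*Proof.* Write $\mathbf e=(\xi,\zeta)$. The cubic terms cancel, leaving

$$\mathbf e\cdot[f(X)-f(Y)]=-\tfrac14\xi^2+(x_Y-1)|\zeta|^2+\xi\,\mathrm{Re}[(\beta-2)w_Y\bar\zeta]. \tag{3}$$

Since $|\beta-2|=\sqrt{17}$, the largest eigenvalue of this quadratic form is $\Lambda(Y)$. ∎

This rate increases with $x_Y$ and $|w_Y|$, and the bound holds for errors of any size.

### C. Adaptive control along a reference

Fix a tolerance $\eta$ and an integer $n$. The controller waits until $|X_j^--Y|>\eta$ or until $n$ steps have passed since its last kick. It then kicks the state onto the reference, which it may update at that moment. Thus $|X_j-Y|\le\eta$ at every step, whatever the noise.

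Suppose that $\Lambda(Y)\le\Lambda$, with $\Lambda>0$. Measuring time from the last kick, put

$$D(t)=\int_0^te^{\Lambda(t-t')}\gamma(t')\,dt',\qquad \lambda=e^{\Lambda\Delta t},\qquad V=\frac{\lambda^{2n}}{\lambda^2-1}.$$

**Lemma 2.** If $D(n\Delta t)\le D<\eta$, the error just before each kick has root mean square at most $D+s\sqrt V$. Moreover, $p\le1/T_0$ whenever

$$T_0=n-\frac{s^2V}{(\lambda^2-1)(\eta-D)^2}>0.$$

*Proof.* Condition on the past at a kick, and let $T\le n$ be the waiting time to the next one. Let $\varrho_j$ be the distance from $X_j^--Y(j\Delta t)$ to the ball of radius $D(j\Delta t)$ about zero, with $\varrho_0=0$.

By Lemma 1, for $j\le T$ this distance is at most $\lambda\varrho_{j-1}$ before the noise is added. Keeping the same nearest point of the ball gives

$$\mathbb E[\varrho_j^2\mid\text{past}]\le\lambda^2\varrho_{j-1}^2+s^2 .$$

Hence $\mathbb E\varrho_{\min(j,T)}^2\le s^2\lambda^{2j}/(\lambda^2-1)$. The case $j=n$ proves the first claim.

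If $T\le j<n$, then $\varrho_T>\eta-D$. Chebyshev's inequality therefore gives

$$\mathbb ET=n-\sum_{j<n}\mathbb P(T\le j)\ge T_0.$$

The waiting periods begun by step $N$ have total length at most $N+n$, and each has conditional mean at least $T_0$. Their expected number is thus at most $(N+n)/T_0$. ∎

## III. Results

### A. A safe cycle in every season

**Theorem 1.** For each constant $F\in[5,9]$, Eq. (1) has a solution $\Gamma_F(\nu_Ft)$, where $\Gamma_F(\tau)$ is $2\pi$-periodic and $4.18<\nu_F<4.34$, with the following properties.

(a) Along the cycle, $0.78\le x\le1.34$, $|w|\le1.745$, and

$$|y|+|z|\le E(F):=0.28+0.75\sqrt{F-1.24}<2.37.$$

(b) The pair $(\Gamma_F,\nu_F)$ is analytic in $F$ near $[5,9]$, and $|\partial_F\Gamma_F(\tau)|\le0.76$.

(c) On periodic functions, the linearization of $(U,\nu)\mapsto\nu U_\tau-f(U,F)$ at the cycle has kernel spanned by $(\partial_\tau\Gamma_F,0)$.

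The proof is in Appendix A. It does not require the cycles to be stable. Their periods lie between 7.2 and 7.6 days, consistent with the cycle observed in [12]. By (a), $\Lambda\le3.66$ on all of them.

### B. Control through the annual cycle

**Theorem 2.** Let $F(t)\in[5,9]$ satisfy $|\dot F|\le0.173$, and start from $(x,y,z)=(2.4,1,0)$. There is a controller, using no forecast, with the following properties.

(a) At every noise level and every step, $|y_j|+|z_j|\le2.4$ and $|u_j|\le0.087+|\varepsilon_j|$.

(b) The costs satisfy

$$p\le\frac1{50-8.4\times10^7s^2},\qquad J\le(0.087\sqrt p+s)^2,$$

where the first bound applies when its denominator is positive. In particular, $s\le3\times10^{-4}$ gives $p<2.4\%$ and $J<2\times10^{-4}$. Without noise, $p\le2\%$.

*Proof. Capture.* For $0\le t\le2$, put

$$Y_0=(2.4,e^{9.6it}),\qquad Y_1=\Gamma_{F(t)}(\tau(t)),\qquad \dot\tau=\nu_{F(t)}.$$

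Their defects are at most $(0.65^2+2.4^2)^{1/2}<2.5$ and $0.76\cdot0.173<0.14$. Kick at every step onto $Y=(1-\alpha)Y_0+\alpha Y_1$, where $\alpha=t/2$. This path starts at the initial state, and it is safe by convexity.

The difference $Y_1-Y_0=(\xi,\zeta)$ has $|\xi|\le1.62$ and $|\zeta|\le2.75$, so its norm is below 3.2. The quadratic part $(-|\zeta|^2,\beta\xi\zeta)$ of $f$ has norm below 20. The defect of $Y$ is therefore at most

$$2.5(1-\alpha)+0.14+1.6+20\alpha(1-\alpha)<8.1.$$

Since $\Lambda(Y)<4.3$, Lemma 1 gives $|u_j|\le0.083+|\varepsilon_j|$. These 200 steps do not affect $p$ or $J$.

*Tracking.* Now use the controller of Sec. II C with $\eta=0.02$ and $n=50$. At a kick at time $t_k$, switch to the cycle $\Gamma_{F(t_k)}$, keeping the current phase $\tau$. Follow that cycle until the next kick. Then

$$|y_j|+|z_j|\le E(F(t_k))+0.02\sqrt2<2.4.$$

The defect at time $t$ after a kick is at most $0.173\,t/4$. By Lemma 1, the error just before a kick is at most $0.021+|\varepsilon_j|$. By Theorem 1(b), the switch moves the reference by at most $0.76\cdot0.173\cdot0.5<0.066$. This proves (a).

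With $\Lambda=3.66$,

$$D(0.5)=\frac{0.173}{4}\,\frac{e^{1.83}-2.83}{3.66^2}<0.011,\qquad \frac V{\lambda^2-1}=\frac{e^{3.66}}{(e^{0.0732}-1)^2}<6740.$$

Lemma 2 gives the bound on $p$. Minkowski's inequality, applied to $|u_j|\le0.087\cdot\mathbf 1_{u_j\ne0}+|\varepsilon_j|$, gives the bound on $J$. ∎

After capture, even the uncorrected state $X_j^-$ can exceed the threshold by at most $\sqrt2|\varepsilon_j|$. For the fixed seasons $F=5,6,7,8$ studied in [7], the same controller holds the lower thresholds 1.77, 1.95, 2.11 and 2.26.

### C. Vanishing control for slow seasons

The cost in Theorem 2 comes largely from freezing the forcing between kicks. A corrected reference removes almost all of it.

**Theorem 3.** Let $F=7+2\cos\omega t$. There are constants $c_0,C>0$ such that the following holds whenever $\chi=s+e^{-c_0/\omega}$ is sufficiently small. After a finite capture phase, a controller keeps $|y_j|+|z_j|\le2.4$ forever, with

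$$p\le\frac C{\ln(1/\chi)},\qquad (\mathbb E|u|^2)^{1/2}\le C\sqrt\chi\quad\text{for each kick }u.$$

Alternatively, for any fixed $n$ and sufficiently small $\chi$, one can achieve $p\le2/n$ and $J\le C_n\chi^2$.

*Proof.* Consider the periodic problem

$$\nu U_\tau-f(U,F)=\Xi,\qquad \int_0^{2\pi}(U-\Gamma_F)\cdot\partial_\tau\Gamma_F\,d\tau=0 .$$

Its linearization in $(U,\nu)\in C^1\times\mathbb C$ is Fredholm of index zero. By Theorem 1(c) it is injective, and hence invertible.

The holomorphic implicit function theorem and compactness now give a solution $U[F,\Xi]$, $\nu[F,\Xi]$, for $F$ in a complex neighborhood of $[5,9]$ and small continuous $\Xi$. It is real on real data and Lipschitz in $\Xi$, with some constant $C_1$.

Put $F(\vartheta)=7+2\cos\vartheta$. Choose $b_0>0$ so that the strip $|\mathrm{Im}\,\vartheta|<3b_0$ maps into that neighborhood, and define

$$\Xi_0=0,\qquad \Xi_{k+1}=-\omega\,\partial_\vartheta\,U[F(\vartheta),\Xi_k(\vartheta)].$$

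Cauchy's estimate gives $\|\Xi_1\|_\infty\le C\omega$ on the strip of half-width $2b_0$. Narrowing the strip by $eC_1\omega$ at each stage gives

$$\|\Xi_{k+1}-\Xi_k\|_\infty\le C\omega e^{-k}.$$

The iterates therefore stay $O(\omega)$, and we can continue to $k=\lfloor b_0/(eC_1\omega)\rfloor$.

For this $k$, let $Y(t)$ be $U[F,\Xi_k]$ evaluated at $\vartheta=\omega t$ and $\tau=\tau(t)$, where $\dot\tau=\nu[F,\Xi_k]$. Then

$$\dot Y-f(Y,F)=\Xi_k-\Xi_{k+1}=O(e^{-c_0/\omega}).$$

The path $Y$ stays within $O(\omega)$ of $\Gamma_{F(t)}$. For small $\omega$ it therefore has $|y|+|z|\le2.38$ and $\Lambda(Y)\le3.7$. The capture in Theorem 2, followed by one kick of size $O(\omega)$, reaches it.

Track $Y$ with $\eta=0.01$, which ensures safety. In Lemma 2, $D+s\sqrt V\le C\lambda^n\chi$. Choosing $n=\lfloor\ln(1/\chi)/(2\ln\lambda)\rfloor$ makes this $O(\sqrt\chi)$ and gives $T_0\ge n/2$. Keeping $n$ fixed gives the alternative statement. ∎

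Without noise, $n$ is proportional to $1/\omega$, as is the length of the year. **A bounded number of kicks per year, each of size $O(e^{-c_0/2\omega})$, then excludes extremes forever.**

### D. Arbitrary forcing and a lower threshold

When the mean control is negligible, averaging (1) gives $\langle x\rangle=\langle F\rangle-4\langle|w|^2\rangle$. Any cheap controller with a very low threshold must therefore strengthen the jet.

**Theorem 4.** Let $F:\mathbb R\to[5,9]$ be any measurable forcing known to the controller.

(a) After one initial kick, $|y_j|+|z_j|\le0.1$ can be held forever with $J\le s^2$. For any fixed $n$ and small $s$, it can be held with $p\le2/n$ and $J\le C_ns^2$.

(b) If the noise has conditional covariance $(s^2/3)I$, every non-anticipating controller that maintains $|y_j|+|z_j|\le0.1$ and $|x_j|\le10$ has $J\ge s^2/1500$.

*Proof.* (a) Let $x:\mathbb R\to[4.98,9]$ have Lipschitz constant at most 1.01, and let $w$ be the unique bounded solution of the second equation in (1). Then $\tilde w=w+1/(\beta x-1)$ satisfies

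$$\dot{\tilde w}=(\beta x-1)\tilde w-\frac{\beta\dot x}{(\beta x-1)^2}.$$

Since $x-1\ge3.98$ and $|\beta x-1|>20.3$, integration from $+\infty$ gives $|\tilde w|<0.0026$. Hence $|w|<0.052$.

With this $w$, the bounded solution of the first equation in (1) again has range in $[4.98,9]$ and Lipschitz constant at most 1.01. We have defined a self-map of a convex set, which is compact under locally uniform convergence. The map is continuous by dominated convergence.

The Schauder–Tychonoff theorem gives an exact solution $Y$ with $x_Y\in[4.98,9]$ and $|w_Y|\le0.052$. Apply Lemma 2 with $\eta=0.015$, $\Lambda=8.1$ and $D=0$. For $n=1$, the kicks are simply $-\varepsilon_j$.

(b) Put $X-Y=\mathbf e=(\xi,\zeta)$ and $\mathcal Q=|\zeta|^2-\xi^2/2$. Between steps, $x\le10$ and $d|w|/dt\le9|w|+1$, so $|w|\le0.12$ and $|\zeta|\le0.172$. Direct differentiation gives

$$\dot{\mathcal Q}\ge2(x-1)|\zeta|^2+\tfrac14\xi^2-0.61|\xi||\zeta|.$$

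If $x\ge2$, this is at least $0.15|\mathbf e|^2$. If $x<2$, then $|\xi|\ge2.98$, $|\zeta|\le0.058|\xi|$ and $x-1\ge-|\xi|$, and the same bound follows.

By (3), $|\mathbf e|$ decays at rate at most 0.36. The flow over step $j$ therefore raises $\mathcal Q$ by at least $|\mathbf e_{j-1}|^2/700$. The noise raises its mean by $s^2/2$. The kick lowers it by at most

$$2|\mathbf e_j||u_j|+|u_j|^2\le|\mathbf e_j|^2/700+701|u_j|^2 .$$

Summing over $j$, and using that $\mathbf e_j$ is bounded, gives $701J\ge s^2/2$. ∎

## IV. Discussion and Conclusions

The finite-time control observed in [7] can be replaced by an all-time guarantee that needs no training or forecast. The eddies are not switched off. In Theorem 2 the jet stays near $x=1$, and the reference cycles carry a mean heat transport close to $(F-1)/4$. Theorem 3 establishes a precise form of the Weather Jiu-Jitsu hypothesis in this model: the interventions needed to maintain safety become arbitrarily small and arbitrarily rare.

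The results have limits.

- Reference [7] gives no numerical value for its noise amplitude or for $\omega$, so the two duty cycles are not compared at matched settings. Our 2.4% bound requires weak noise, although safety does not.
- A kick must be able to absorb the current noise increment. Our kicks obey a fixed cap only when the noise is bounded.
- The controlled motion is nearly periodic, so it loses the irregular variability of the free model.
- The constants in Theorem 3 are not explicit. Optimality is proved only in order of magnitude, and only for the threshold 0.1.
- The model is assumed known, with all three variables observed and actuated.

For larger models, the results suggest searching first for a safe family of natural solutions. Once such a family is known, the trigger and its cost follow from a local stretching bound.

## Appendix A: Construction of the cycles

### 1. Reduction to a fixed point

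Write $\langle\cdot\rangle$ for the mean over $\tau$, use subscripts for Fourier coefficients, and let $\|g\|=\sum|g_k|$. With $\tau=\nu t$, seek a solution

$$x=\bar x+\nu\varphi_\tau,\qquad w=e^{\beta\varphi}v,\qquad v=\rho e^{i\tau}+q,\qquad \varphi=\rho\psi,$$

where $\psi$ is real with mean zero, $q_1=0$ and $\rho>0$. Equation (1) becomes

$$\nu v_\tau=(\beta\bar x-1)v+g,\qquad g=e^{-\beta\varphi}, \tag{A1}$$

$$\nu^2\varphi_{\tau\tau}+\tfrac14\nu\varphi_\tau+e^{2\varphi}|v|^2=K,\qquad F=\bar x+4K. \tag{A2}$$

We treat $\rho$ as the parameter and recover $F$ afterwards. Put $\kappa=g_1/\rho$. Then (A1) is equivalent to

$$\bar x=1-\frac{\kappa+\kappa^*}2,\qquad \nu=4+\frac{\bar\beta\kappa-\beta\kappa^*}{2i},\qquad q_k=\frac{g_k}{d_k}\quad(k\ne1),$$

where $d_k=i(k-1)\nu+\kappa$ and a star denotes complex conjugation. Define

$$\mathcal N=\rho^2(e^{2\varphi}-1-2\varphi)+\rho(e^{2\varphi}-1)(e^{i\tau}q^*+e^{-i\tau}q)+e^{2\varphi}qq^* .$$

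Equation (A2) becomes $K=\rho^2+\langle\mathcal N\rangle$ together with $\psi=\mathcal T(\psi)$, where

$$\mathcal T(\psi)_k=\frac{[e^{i\tau}q^*+e^{-i\tau}q+\mathcal N/\rho]_k}{M_k},\qquad M_k=k^2\nu^2-2\rho^2-\frac{ik\nu}4\quad(k\ne0).$$

For complex $(\psi,\rho)$, starred quantities mean their holomorphic extensions. For example, $g^*=e^{-\bar\beta\rho\psi}$ and $\kappa^*=(g^*)_{-1}/\rho$. They obey the same bounds as the unstarred ones.

### 2. Invariant balls

Let $\nu_0=4.26$, and let $M^\circ_{\pm1}$ be $M_{\pm1}$ evaluated at $\nu_0$. Our approximate solution $\psi^\circ$ has only two nonzero coefficients:

$$\psi^\circ_{\pm1}=\frac{\mp i}{\nu_0M^\circ_{\pm1}},\qquad\text{with}\qquad \nu^\circ:=4+\frac{17}{2i}(\psi^\circ_{-1}-\psi^\circ_1).$$

We consider two parameter ranges.

*Case I: complex $\rho$ with $|\rho-1.15|<0.35$.* On the boundary circle, $|\rho^2-1.445|=|0.805+0.245i\sin\theta|<0.845$. Thus $M^\circ_{\pm1}$ lies within 1.69 of $15.2576\mp1.065i$. It follows that $|M^\circ_{\pm1}|\ge13.6$ and

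$$|\nu^\circ-\nu_0|\le0.0003+\frac{17}{4.26}\cdot\frac{1.69}{13.6\cdot15.29}<0.033 .$$

*Case II: real $\rho\in[0.91,1.39]$.* Here $P=\nu_0^2-2\rho^2\in[14.283,16.492]$. Hence $14.32\le|M^\circ_{\pm1}|\le16.53$ and

$$\nu^\circ=4+\frac{17P}{\nu_0(P^2+1.065^2)}\in[4.24,4.28].$$

In each case, consider the ball of zero-mean functions

$$|\psi_{\pm1}-\psi^\circ_{\pm1}|\le r,\qquad 2\sum_{k\ge2}\max(|\psi_k|,|\psi_{-k}|)\le h .$$

We show that $\mathcal T$ maps it into the ball with smaller radii $r',h'$. The table collects the constants. Each is obtained from earlier entries and rounded in the safe direction.

| Constant | Definition | I | II |
|---|---|---|---|
| $R$ | upper bound on $\lvert\rho\rvert$ | 1.5 | 1.39 |
| $M$ | lower bound on $\lvert M^\circ_{\pm1}\rvert$ | 13.6 | 14.32 |
| $\delta_0$ | upper bound on $\lvert\nu^\circ-\nu_0\rvert$ | 0.033 | 0.02 |
| $r$ | chosen | 0.006 | 0.003 |
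| $h$ | chosen | 0.0025 | 0.0016 |
| $m$ | $2/(\nu_0M)+2r$ | 0.0466 | 0.0388 |
| $S_1$ | $Rm$ | 0.0699 | 0.053932 |
| $S$ | $R(m+h)$ | 0.07365 | 0.056156 |
| $A$ | $\sqrt{17}S_1$ | 0.2883 | 0.2224 |
| $B$ | $\sqrt{17}Rh$ | 0.0155 | 0.0092 |
| $Z$ | $e^{A+B}-1-A-B-A^2/2$ | 0.0097 | 0.0043 |
| $H$ | $\sqrt{17}m/2+Z/(2R)$ | 0.0994 | 0.0816 |
| $\delta$ | $\delta_0+17r+\sqrt{17}Z/(2R)$ | 0.1484 | 0.0774 |
| $d$ | $\nu_0-\delta-H$ | 4.012 | 4.101 |
| $Q_1$ | $(A/4+5A^2/12+2B/3+Z)/d$ | 0.0316 | 0.0212 |
| $Q_2$ | $(3A^2/8+B/2+Z)/d$ | 0.0122 | 0.0067 |
| $N_2$ | $R^2S_1^2+2RS_1/d$ | 0.0633 | 0.0422 |
| $N_3$ | Eq. (A3) | 0.0622 | 0.0351 |
| $\Theta$ | $\delta(2\nu_0+\delta+1/4)$ | 1.324 | 0.685 |
| $r'$ | Eq. (A4) | 0.00573 | 0.00291 |
| $h'$ | Eq. (A5) | 0.00242 | 0.00154 |

We estimate products by convolving nonnegative coefficient majorants. The majorants of $\psi$, $g$ and $\mathcal N$ are symmetric under $k\mapsto-k$. Each remainder that we divide by $\rho$ is bounded by a power series in $|\rho|$ with nonnegative coefficients and no constant term. Its quotient is therefore bounded by the value at $R$.

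*Frequency.* Let $\varphi^{(1)}$ be the part of $\varphi$ with $k=\pm1$. Then $\|\varphi^{(1)}\|\le S_1$, $\|\varphi\|\le S$, and

$$g=1-\beta\varphi+\tfrac12(\beta\varphi^{(1)})^2+\tilde g,\qquad \|\tilde g\|\le Z,\quad |\tilde g_1|\le Z/2 .$$

The square has no first harmonic, so $|\kappa+\beta\psi_1|\le Z/(2R)$. Consequently,

$$|\kappa|\le H,\qquad |\nu-\nu_0|\le\delta,\qquad |d_k|\ge|k-1|d,\qquad |M_{\pm1}-M^\circ_{\pm1}|\le\Theta .$$

*Eddy coefficients.* Put $c=1/d_0$, so that $|c|\le1/d$ and $|c-i/\nu_0|\le1/d-1/\nu_0$. The terms of $g-1$ other than $\tilde g$ and the harmonic $k=1$ are bounded as follows:

- the linear terms by $A/2$ at $k=-1$, and by a total of $B/2$ on each of $k\ge2$ and $k\le-2$;
- the square by $A^2/4$ at $k=0$, and by $A^2/8$ at each of $k=\pm2$.

Dividing by $|k-1|d$ and including $\tilde g$ gives

$$\|q-c\|\le Q_1,\qquad |q_0-c|+|q_2|\le Q_2 .$$

*Nonlinear term.* The part

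$$cc^*+2\rho^2(\varphi^{(1)})^2+2\rho\varphi^{(1)}(c^*e^{i\tau}+ce^{-i\tau})$$

of $\mathcal N$ has only the harmonics $0$ and $\pm2$. Its mean is within $N_2$ of $cc^*$, and its $\pm2$ harmonics have total norm at most $N_2$. With $Q=1/d+Q_1$, the rest of $\mathcal N$ has norm at most

$$N_3=R^2(e^{2S}-1-2S-2S_1^2)+2R\big[(e^{2S}-1)Q-2S_1/d\big]+e^{2S}Q^2-d^{-2}. \tag{A3}$$

Each first harmonic of this rest is at most $N_3/2$.

*The image.* Since $M^\circ_{\pm1}\psi^\circ_{\pm1}=\mp i/\nu_0$, these bounds give

$$r'=\frac{1/d-1/\nu_0+Q_2+N_3/(2R)+\Theta/(\nu_0M)}{M-\Theta}, \tag{A4}$$

$$h'=\frac{2Q_1+(N_2+N_3)/R}{4(\nu_0-\delta)^2-2R^2-(\nu_0+\delta)/2}. \tag{A5}$$

In both cases $r'<r$ and $h'<h$.

The Earle–Hamilton theorem [18] concerns a holomorphic map of a bounded domain in a complex Banach space whose image stays a positive distance from the boundary. It states that such a map is a strict contraction in the Carathéodory–Reiffen metric. In particular, the map has a unique fixed point, which attracts all iterates, and its derivative there has spectral radius below one.

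Case I thus gives a fixed point $\psi(\rho)$. It is holomorphic in $\rho$ by the implicit function theorem. For real $\rho\in[0.91,1.39]$, iteration from $\psi^\circ$ shows that it is real and lies in the ball of Case II.

Because $M_k$ grows like $k^2$, the fixed point is $C^2$ and gives a classical solution. Also, $k$ divided by our lower bound on $|M_k|$ decreases for $k\ge2$, so

$$\sum_{|k|\ge2}|k\psi_k|\le2h. \tag{A6}$$

### 3. Amplitude and forcing

We now use Case II. We have $|\kappa+\beta\psi_1^\circ|\le\sqrt{17}r+Z/(2R)<0.014$, and

$$-\beta\psi^\circ_1=\frac{-(4P+1.065)+i(P-4.26)}{4.26(P^2+1.065^2)} .$$

Hence $-0.081\le\mathrm{Re}\,\kappa\le-0.043$ and $\mathrm{Im}\,\kappa\le0.0255$. In particular, $\bar x\in[1.043,1.081]$. By (A6),

$$|x-\bar x|\le(\nu_0+\delta)R(m+2h)<0.254.$$

Equation (A1) gives the identity $w-c=-c\nu e^{\beta\varphi}v_\tau$. The coefficient bounds above give

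$$\|q_\tau\|\le\frac{A/4+A^2/3+3(B+Z)/2}{d}<0.0226 .$$

Since $|d_0|\ge\nu-0.0255\ge4.1571$, we have

$$|c|\nu e^S<1.0643,\qquad |c|<0.2406,\qquad |\mathrm{Re}\,c|+|\mathrm{Im}\,c|<0.2453.$$

Therefore $|w|\le1.745$ and

$$|y|+|z|\le1.5052(\rho+0.0226)+0.2453. \tag{A7}$$

To relate $\rho$ to $F$, first note that $K\le\rho^2+d^{-2}+N_2+N_3<2.07$. The first of these inequalities gives $F<4.95$ at $\rho=0.91$.

Next, multiply (A2) by $e^{-2\varphi}$ and average:

$$K\langle e^{-2\varphi}\rangle=\langle|v|^2\rangle+2\nu^2\langle\varphi_\tau^2e^{-2\varphi}\rangle .$$

Taylor's and Poincaré's inequalities give $\langle e^{-2\varphi}\rangle\le1+2e^{2S}\langle\varphi_\tau^2\rangle$. Since $2\nu^2e^{-2S}-2Ke^{2S}>26$,

$$K\ge\rho^2+|q_0|^2+52\rho^2|\psi_1|^2 .$$

Here

$$|q_0|\ge\frac{1-A^2/4-Z}{\nu_0+\delta+H}>0.2225,\qquad |\psi_1|\ge\frac1{4.26\cdot16.53}-r>0.0112 .$$

It follows that

$$F\ge1.24+4.026\rho^2. \tag{A8}$$

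In particular, $F>9$ at $\rho=1.39$, so the branch covers $[5,9]$. Substituting (A8) into (A7) proves Theorem 1(a).

### 4. Dependence on the forcing

On the complex disc, the Case I estimates and (A6) give

$$\begin{aligned}
|\varphi-\rho\psi^\circ|&\le R(2r+h)<0.022,\\
|x-1-\nu_0\rho\psi^\circ_\tau|&\le H+2R(\nu_0+\delta)(r+h)+2R\delta/(\nu_0M)<0.22,\\
|q-i/\nu_0|&\le Q_1+1/d-1/\nu_0<0.047,\\
|F-1-4\rho^2-4\nu_0^{-2}|&\le H+4(d^{-2}-\nu_0^{-2}+N_2+N_3)<0.63 .
\end{aligned}$$

By the Schwarz–Pick lemma, the $\rho$-derivative of each function on $[0.91,1.39]$ is at most $0.35/(0.35^2-0.24^2)<5.4$ times its bound. On that interval, direct differentiation also gives

$$\|\partial_\rho(\rho\psi^\circ)\|\le\frac2{4.26\cdot14.32}\Big(1+\frac{4\cdot1.39^2}{14.32}\Big)<0.051 .$$

Thus $|\varphi_\rho|\le0.17$, $|x_\rho|\le1.41$, $|q_\rho|\le0.254$ and $dF/d\rho\ge3.87$. Moreover,

$$|w_\rho|=\big|\beta\varphi_\rho w+e^{\beta\varphi}(e^{i\tau}+q_\rho)\big|\le2.55 .$$

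So $\rho$ is analytic in $F$, and $|\partial_F\Gamma_F|\le(1.41^2+2.55^2)^{1/2}/3.87<0.76$. This proves (b).

For (c), take an element of the kernel. Subtract a multiple of $(\partial_\tau\Gamma_F,0)$ so that the variation of $v_1$ is real. The changes of variables in Appendix A 1 are locally invertible, and the denominators $d_k$ and $M_k$ do not vanish. The remaining variation therefore solves the linearization of $\psi=\mathcal T(\psi)$ at fixed $F$.

Since $I-D_\psi\mathcal T$ is invertible, this variation is tangent to the branch $\psi(\rho)$. Since $dF/d\rho\ne0$, it is zero. ∎
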